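# On the inverse homogenization of periodic media: Willis' effective law determines the microstructure

Claude

*Autonomous unpublished manuscript*

## Abstract

Willis' effective law describes the mean wave motion in a periodic medium. Its Taylor coefficients at zero wavenumber and frequency are the coefficients of homogenization of all orders. We show that, for a typical medium, these coefficients determine the stiffness and the mass density throughout the unit cell, up to a translation and a point reflection. The result covers scalar waves and fully anisotropic elastodynamics at arbitrary contrast, and uniqueness holds among all bounded measurable media. We prove it for (i) every bounded measurable stiffness, when the density belongs to an explicit residual and prevalent set; (ii) generic two-phase composites; (iii) smooth stiffnesses with generic or Gaussian densities of any finite smoothness, in dimension at most three; and (iv) almost every two-phase composite with polyhedral inclusions. For the composites, finitely many coefficients of finite precision locate the phases to any prescribed accuracy. An example shows that some restriction on the medium is necessary.

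## 1. Introduction

The effective constitutive law of Willis [21, 22] links the mean stress and momentum in a composite to the mean strain and velocity. For periodic media it is exact [17, 18], and it can now be computed for particulate microstructures [10]. Meng and Guzina [16] expanded it to the second order in the long-wavelength, low-frequency (LW-LF) regime. They found that it agrees with two-scale homogenization once the body sources are homogenized as well. As a possible application they proposed *deep sub-wavelength sensing*, that is, inferring the microstructure from waves much longer than the period.

This proposal presumes that long waves retain enough information, and the available results are partial. The quasi-static effective tensor, known as a function of the contrast, determines a spectral measure and in particular the volume fraction [9, 15]. Statistics of effective coefficients identify the parameters of certain random models [20]. Second-order dispersion has been used to detect perturbations of a reference cell [8]. We know of no earlier theorem that recovers the cell itself from its effective law. Free waves cannot do so: for scalar motion, a periodic change of coordinates alters the medium and preserves every dispersion branch.

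We show that the *forced* mean motion typically suffices. Analytic continuation in the wavenumber first reveals the modulus of every Fourier coefficient of the density, which leaves a phase problem. We solve it in two ways. In Section 4, the fine-scale fluctuations of the density act as reference waves, as in holography, and turn the mean sources into sources with arbitrary profiles inside the cell. In Section 5 we treat polyhedral composites, which have no such fluctuations, by showing that any medium with the same law is again a polyhedral composite of the same materials. Neither argument uses small contrast or unique continuation.

Section 4 draws on the notion of a supercyclic vector [12] and on the classical proof of Wigner's theorem [4]. Section 5 is related to Matheron's covariogram problem, whose solutions for planar convex bodies [3], three-dimensional convex polytopes [7] and certain non-convex planar sets [5, 6] hold within restricted classes of sets. From that literature we borrow the link between the covariogram and the perimeter [11], the use of its second derivative to isolate facets [7], and the factorization of homometric structures in a group ring [19].

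## 2. Preliminaries

Fix a lattice $\mathcal R\subset\mathbb R^d$ whose cell $Y=\mathbb R^d/\mathcal R$ has unit volume. Let $\langle\cdot\rangle$ be the $Y$-average, and put $(u,v)=\langle u\cdot\bar v\rangle$. For $n$ in the reciprocal lattice $\mathcal R^*$, put $e_n=e^{in\cdot x}$ and $\hat b(n)=(b,e_n)$. Function spaces are taken over $Y$, and $K$ denotes a constant that may change from line to line.

We treat two models together.

* For scalar waves, $\varepsilon(u)=\nabla u$ and $k\odot u=ku$.
* For elastic waves, $\varepsilon(u)=\operatorname{sym}\nabla u$ and $k\odot u=\operatorname{sym}(k\otimes u)$.

Set $\varepsilon_ku=\varepsilon(u)+ik\odot u$. The letter $V$ denotes a constant real amplitude, scalar or vector as appropriate.

A *medium* is a measurable periodic pair $(\mathbf C,\rho)$. Here $\mathbf C(x)$ is a real symmetric operator on strains and $\rho(x)$ is a scalar, both bounded above and below by positive constants. The acoustic tensor $\Gamma(x,k)$ is the symmetric matrix given by
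$$\Gamma(x,k)V\cdot V=\mathbf C(x)(k\odot V):(k\odot V).$$
It determines $\mathbf C(x)$. This is clear for scalar waves. In elasticity, the difference of two stiffnesses with the same $\Gamma$ is symmetric in its first two indices and antisymmetric in its second and fourth, so it vanishes.

Given a constant body force $f$ and a constant eigenstrain $\gamma$, the periodic part $u\in H^1$ of a forced Bloch wave solves
$$(\mathbf C(\varepsilon_ku-\gamma),\varepsilon_k\varphi)-\omega^2(\rho u,\varphi)=(f,\varphi)\qquad\text{for all }\varphi\in H^1.\tag{1}$$

### 2.1 Willis' effective description

Write $u=U+u_0$ with $U=\langle u\rangle$, and let $E=ik\odot U-\gamma$. For test functions of zero mean, (1) becomes
$$(\mathbf C(E+\varepsilon_ku_0),\varepsilon_k\varphi)=\omega^2(\rho(U+u_0),\varphi).\tag{2}$$
This problem is polynomial in $(k,\omega^2)$ and coercive at the origin. Near the origin it therefore determines $u_0$ from $(E,U)$. With $\sigma=\mathbf C(\varepsilon_ku-\gamma)$ we obtain
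$$\begin{bmatrix}\langle\sigma\rangle\\ \langle\rho u\rangle\end{bmatrix}=W(k,\omega^2)\begin{bmatrix}E\\U\end{bmatrix}.\tag{3}$$
The matrix $W$ is holomorphic and bounded on a complex neighborhood of the origin. The neighborhood and the bound depend only on $\mathcal R$ and on the bounds of the medium.

Since the velocity is $-i\omega u$, relation (3) is Willis' law in the form used in [16]. The effective stiffness is $W_{11}$, the effective density is $W_{22}$, and the couplings are $W_{12}/(-i\omega)$ and $-i\omega W_{21}$. The Taylor coefficients of $W$ at the origin follow from (2) by a recursion of static cell problems. We call them the *coefficients of homogenization*.

A medium $(\mathbf C,\rho)$ is called **identifiable** if every medium with the same lattice and the same coefficients of homogenization equals $(\mathbf C\circ\Phi,\rho\circ\Phi)$ almost everywhere, for some map $\Phi(x)=\pm x+y$.

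**Remark 1.** Translations preserve $W$. A point reflection replaces $k$ by $-k$ and changes the sign of the off-diagonal blocks. Hence an identifiable medium with $W_{21}(0,0)\ne0$ is determined up to translation alone.

## 3. Eigensystem representation of the mean motion

For real $k$, let $L_k:H^1\to H^{-1}$ be the operator of the form $(\mathbf C\varepsilon_ku,\varepsilon_k\varphi)$. For $s=-\omega^2>0$, the inverse $R=(L_k+s\rho)^{-1}$ exists by Korn's inequality. Define
$$T_0(k,s)V=\langle RV\rangle,\qquad T_1(k,s)V=\langle\rho RV\rangle,\qquad T_2(k,s)V=\langle\rho R(\rho V)\rangle .$$
For scalar waves, $1/T_0$ is the effective impedance of [16].

**Lemma 1.** *The coefficients of homogenization determine $T_0,T_1,T_2$ on $\mathbb R^d\times(0,\infty)$.*

*Proof.* Let $k$ and $s$ be small. Testing (1) with constants and inserting (3) gives a linear system for $U$ whose coefficients are known from $W$. Its solutions correspond to those of (1), so it is uniquely solvable. Thus $W$ determines $\langle u\rangle$ and $\langle\rho u\rangle$ for all $(f,\gamma)$.

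The choice $(f,\gamma)=(V,0)$ yields $T_0$ and $T_1$. The choice $(0,ik\odot V)$ gives $u=V-sR(\rho V)$, so that $\langle\rho u\rangle=\langle\rho\rangle V-sT_2V$. Since $W_{22}(0,0)=\langle\rho\rangle I$, this yields $T_2$. All three functions are real-analytic on the connected set $\mathbb R^d\times(0,\infty)$. ∎

From now on $(\mathbf C',\rho')$ is any medium with the same $T_0,T_1,T_2$ as $(\mathbf C,\rho)$, and primes mark its quantities. This is the only property of the second medium that our proofs use.

Let $L_k\phi_j=\lambda_j\rho\phi_j$ be the Bloch eigensystem, normalized by $(\rho\phi_i,\phi_j)=\delta_{ij}$. To a scalar source profile $b\in L^2$ we attach the measures
$$\mathfrak m_b^{k,V}=\sum_j|(bV,\phi_j)|^2\,\delta_{\lambda_j}.$$
The identity $\varepsilon_k(e_nu)=e_n\varepsilon_{k+n}u$, and the fact that $\ker L_0$ consists of the constants, give
$$\mathfrak m_{ce_nb}^{k,V}=|c|^2\,\mathfrak m_b^{k+n,V},\qquad \mathfrak m_b^{-n,V}(\{0\})=\frac{|\hat b(n)|^2|V|^2}{\langle\rho\rangle}.\tag{4}$$
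The spectral theorem gives
$$\int\frac{d\mathfrak m_b^{k,V}}{\lambda+s}=(R(bV),bV),\qquad \int\lambda\,d\mathfrak m_{\rho a}^{k,V}=(\mathbf C\varepsilon_k(aV),\varepsilon_k(aV)).\tag{5}$$
For $V\ne0$, the last integral is finite exactly when $a\in H^1$.

We say that $b'$ is a *partner* of $b$ if $\mathfrak m'^{\,k,V}_{b'}=\mathfrak m_b^{k,V}$ for all $k$ and $V$. A measure is determined by its Stieltjes transform. So equality of $T_0$ makes $1$ its own partner, and equality of $T_2$ makes $\rho'$ a partner of $\rho$. From (4), used first with $n=0$, we obtain the following.

**Proposition 1.** *For all $c\in\mathbb C$ and $n\in\mathcal R^*$, the function $e_n$ is its own partner and $ce_n\rho'$ is a partner of $ce_n\rho$. Moreover, $|\hat\rho'(n)|=|\hat\rho(n)|$.*

The LW-LF data of every medium thus contain the entire diffraction pattern of its density.

## 4. Recovery of the microstructure

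### 4.1 The main result

Let $X$ be either $H^{-1}$ or, for $r>d/2$, the space $X_r$ with norm $\sum_n(1+|n|)^{-r}|\hat b(n)|$. Both contain $L^2$, and both norms depend only on $|\hat b|$. We call $\rho$ **rich in $X$** if
$$\{ce_n\rho:\ c\in\mathbb C,\ n\in\mathcal R^*\}\quad\text{is dense in }X.$$
Roughly speaking, every finite pattern appears, up to scale, somewhere among the Fourier coefficients of $\rho$.

**Theorem 1.** *A medium $(\mathbf C,\rho)$ is identifiable in each of the following cases:*

*(i) $\rho$ is rich in $H^{-1}$, and $\mathbf C$ is arbitrary;*

*(ii) $d\le3$, $\mathbf C$ is smooth, $\rho\in\mathcal C^q$, and $\rho$ is rich in $X_r$ for some $2\le r<q+2$.*

The next result shows that richness is typical. Recall that a set is residual if it contains a countable intersection of dense open sets.

**Proposition 2.**

*(a) The functions rich in $H^{-1}$ are residual in the real spaces $L^\infty$ and $\mathcal C^0$.*

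*(b) There is a random continuous function $\vartheta$, with $|\vartheta|\le2$, such that for every real $\rho_0\in L^\infty$, almost surely $\rho_0+t\vartheta$ is rich in $H^{-1}$ for all $t\ne0$.*

*(c) Given constants $\rho_0\ne\rho_1$, the function $\rho_0+(\rho_1-\rho_0)\chi$ is rich in $H^{-1}$ for a residual set of indicator functions $\chi$, in the complete $L^1$ metric.*

*(d) If $d\le3$ and $q\ge1$ is an integer, the functions rich in $X_{q+1}$ are residual in $\mathcal C^q$.*

*(e) Let $d\le 3$ and $p>\max(d/2,\,3d/2-2)$. Let*
$$g=\sum_n(1+|n|^2)^{-p/2}\zeta_ne_n$$
*be the Whittle–Matérn field, where the $\zeta_n$ are standard Gaussians, independent apart from $\zeta_{-n}=\bar\zeta_n$. For smooth $\rho_0$, almost surely $\rho_0+tg$ meets the regularity and richness conditions of Theorem 1(ii) for all $t\neq0$.*

The proof is in the Appendix. By (b), richness is prevalent in the sense of [14]. In particular, every medium becomes identifiable after an arbitrarily small continuous perturbation of its density. By (c), a generic mixture of any two materials of unequal density is identifiable.

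### 4.2 Synthesis of sources inside the cell

In case (i) we put $X=H^{-1}$ and $r=1$. In case (ii) we put $X=X_r$. We need two lemmas, also proved in the Appendix.

**Lemma 2.** *For both media, each $k$ and $V$, and all $b\in L^2$,*
$$\int(1+\lambda)^{-r}\,d\mathfrak m_b^{k,V}\le K\|b\|_X^2.\tag{6}$$
*For the unprimed medium, $\int(1+\lambda)^r\,d\mathfrak m^{k,V}_{\rho a}<\infty$ for every trigonometric polynomial $a$.*

**Lemma 3.** *Let $\rho$ be rich and $\langle\rho'\rangle=\langle\rho\rangle$. Suppose that each trigonometric polynomial $a$ is assigned a function $a'$ with*
$$|\widehat{\rho'a'}|=|\widehat{\rho a}|,\qquad|\hat a'|=|\hat a|.\tag{7}$$
*Then there is a single map $\Phi(x)=\pm x+y$ such that $\rho'=\rho\circ\Phi$ and $|a'|=|a\circ\Phi|$ for all $a$.*

We also use an elementary compactness property. Suppose that $b_j\to b$ in $X$ and $|\hat b_j'|=|\hat b_j|$. Then a subsequence of $b_j'$ converges in $X$ to some $b'$ with $|\hat b'|=|\hat b|$. Indeed, the Fourier coefficients converge along a diagonal subsequence, and the tails are uniformly small.

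*Proof of Theorem 1.* Fix a trigonometric polynomial $a$.

*Step 1: $\rho a$ has a partner.* Choose $c_je_{n_j}\rho\to\rho a$ in $X$. By Proposition 1 and compactness, we may assume that $c_je_{n_j}\rho'\to b'$ in $X$, with $|\hat b'|=|\widehat{\rho a}|$. In particular $b'\in L^2$, and we put $a'=b'/\rho'$. This gives the first identity in (7).

By (6), each coefficient $(bV,\phi_j)$ is continuous in the norm of $X$, for both media. Each atom of $\mathfrak m_b^{k,V}$ involves finitely many such coefficients. The partner relation therefore passes to the limit, and $\rho'a'$ is a partner of $\rho a$.

*Step 2: $a'$ is a trigonometric polynomial.* By Step 1 and Lemma 2, $\int(1+\lambda)^r\,d\mathfrak m'^{\,0,V}_{\rho'a'}$ is finite. For $b\in L^2$ we have
$$(bV,a'V)=\sum_j(bV,\phi'_j)\,\overline{(\rho'a'V,\phi'_j)}.$$
The Cauchy–Schwarz inequality and (6) then give
$$|(b,a')|\le K\|b\|_X.\tag{8}$$

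Now use richness a second time to choose $c_je_{n_j}\rho\to1$ in $X$. Along a subsequence, $c_je_{n_j}\rho'$ tends in $X$ to a constant of modulus one. For each $l\in\mathcal R^*$, the first identity in (7) gives
$$|\langle c_je_{n_j}\rho\;a\,e_{-l}\rangle|=|\langle c_je_{n_j}\rho'\,a'e_{-l}\rangle|.$$
Conjugation and multiplication by $e_l$ are bounded on $X$, so (8) allows us to pass to the limit. We obtain $|\hat a(l)|=|\hat a'(l)|$, the second identity in (7).

*Step 3: the density.* Lemma 3 now gives $\rho'=\rho\circ\Phi$ and $|a'|=|a\circ\Phi|$, with $\Phi$ independent of $a$.

*Step 4: the stiffness.* Partners have equal first moments. By (5),
$$(\mathbf C\varepsilon_k(aV),\varepsilon_k(aV))=(\mathbf C'\varepsilon_k(a'V),\varepsilon_k(a'V))\qquad\text{for all }k,V.$$
Comparing the terms quadratic in $k$ and changing variables, we find
$$\big\langle|a|^2\,\big(\Gamma(\cdot,k)-\Gamma'(\Phi^{-1}(\cdot),k)\big)V\cdot V\big\rangle=0 .$$
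The functions $|a|^2$ span the trigonometric polynomials. Hence $\Gamma'=\Gamma\circ\Phi$, and so $\mathbf C'=\mathbf C\circ\Phi$. ∎

**Remark 2.** Case (i) uses only $T_2$, which gives the mean momentum produced by a body force proportional to the mass. For scalar waves, the Taylor data of one scalar function thus determine both $\rho$ and the matrix field $\mathbf C$.

## 5. Polyhedral composites

Richness concerns arbitrarily fine scales, and Theorem 1 does not cover a composite with finitely many flat interfaces. We treat these by a different argument.

Let $d\ge2$. Consider a composite equal to $(\mathbf C_1,\rho_1)$ where an indicator function $\chi$ is one, and to $(\mathbf C_0,\rho_0)$ elsewhere. We call the two materials *distinct* if $\rho_0\ne\rho_1$ and, in some direction $\nu$, they have no wave speed in common. The latter means that the spectra $B_i$ of $\Gamma_i(\nu)/\rho_i$ are disjoint.

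By a *generic polyhedron* we mean a nonempty compact set $\Omega$, equal to the closure of its interior and contained in an open period cell, with two further properties.

* Its boundary is a finite union of $(d-1)$-simplices, called facets.
* The coordinates of their vertices $v_1,\dots,v_M$ in a basis of $\mathcal R$ are algebraically independent over $\mathbb Q$.

The set need not be convex or connected. For each combinatorial type, the second condition holds for Lebesgue almost every position of the vertices.

**Theorem 2.** *A composite of two distinct materials, in which $\chi$ is the periodized indicator function of a generic polyhedron, is identifiable.*

The proof occupies the next three subsections.

### 5.1 Recovery of the constituents

**Lemma 4.** *For distinct materials and any measurable $\chi$, the medium $(\mathbf C',\rho')$ is a composite of the same materials. Its indicator function satisfies $|\hat\chi'|=|\hat\chi|$.*

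*Proof.* In any medium, fix $\tau>0$ and $g\in L^2$, and put $u_t=t^2R(t\nu,t^2\tau)g$. The energy estimate bounds $u_t$ and $t^{-1}\varepsilon_{t\nu}u_t$ in $L^2$. If $u_t\rightharpoonup u$ along a sequence $t\to\infty$, then $t^{-1}\varepsilon_{t\nu}u_t\rightharpoonup i\nu\odot u$. Testing with smooth functions gives $(\Gamma(\cdot,\nu)+\tau\rho)u=g$. Consequently,
$$\lim_{t\to\infty}t^2T_j(t\nu,t^2\tau)=\int\frac{\langle\rho^{j-1}\Pi(d\lambda)\rangle}{\lambda+\tau},\qquad j=0,1,2,$$
where $\Pi$ is the pointwise spectral resolution of $\Gamma(x,\nu)/\rho(x)$. These three matrix measures are therefore the same for both media.

The case $j=1$ gives $\Pi'(B_0\cup B_1)=I$ almost everywhere. A linear combination of the three cases gives
$$\Big\langle\frac{(\rho'-\rho_i)^2}{\rho'}\,\Pi'(B_i)\Big\rangle=\Big\langle\frac{(\rho-\rho_i)^2}{\rho}\,\Pi(B_i)\Big\rangle=0 .$$
So $\rho'$ takes only the values $\rho_0$ and $\rho_1$, and $\Pi'(B_i)=I$ on the set $\{\rho'=\rho_i\}$. This set has the volume of phase $i$.

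For $\lambda\in B_i$, the average of $\Pi'(\{\lambda\})$ over this set equals the corresponding spectral projection of phase $i$. Orthogonal projections are extreme points of $\{0\le P\le I\}$, so the two projections agree almost everywhere on the set. Hence $\Gamma'(x,\nu)=\Gamma_i(\nu)$ there. The same holds for all nearby $\nu$, which gives $\mathbf C'=\mathbf C_i$. The last claim follows from Proposition 1 and the equality of volumes. ∎

### 5.2 Recovery of the flat interfaces

Let $Z=\mathbb R^d/\Lambda$, where $\Lambda$ is any discrete subgroup. A function on $Z$ is *polyhedral* if it is the periodization of a finite linear combination of indicator functions of simplices. Write $\check f(x)=f(-x)$. The following lemma is proved in the Appendix.

**Lemma 5.** *Let $f_\alpha\in L^2(Z)$ be countably many integer-valued functions, and let $p_\beta$ be finitely many real polyhedral functions, such that*
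$$\sum_\alpha f_\alpha*\check f_\alpha=\sum_\beta p_\beta*\check p_\beta .$$
*Then only finitely many $f_\alpha$ are nonzero. They are polyhedral, and they jump only across hyperplanes parallel to those across which some $p_\beta$ jumps.*

By Lemma 4, $\chi'*\check\chi'=\chi*\check\chi$. In the setting of Theorem 2, $\chi'$ is therefore polyhedral, with interfaces parallel to the facets of $\Omega$.

### 5.3 Recovery of the geometry

Algebraic independence has four consequences:

* no two facets are parallel;
* no facet is parallel to a nonzero lattice vector;
* the $v_i$ are $\mathbb Q$-linearly independent modulo $\mathbb Q\mathcal R$;
* $|\Omega|\ne1/2$.

*Step 1: an algebraic identity.* For a simplex $\Delta$ with vertices $w_0,\dots,w_d$,
$$\int_\Delta e^{-i\xi\cdot x}dx=i^d\,d!\,|\Delta|\sum_j\frac{e^{-i\xi\cdot w_j}}{\prod_{l\ne j}\xi\cdot(w_j-w_l)} .$$
The function $1_\Omega$ is a signed sum of indicator functions of the cones from $v_1$ over the facets. Hence
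$$\hat1_\Omega(\xi)=i^d\sum_jr_j(\xi)e^{-i\xi\cdot v_j},$$
where the $r_j$ are real rational functions, homogeneous of degree $-d$. Their common denominator $D$ is a product of real linear forms.

At least three of the $r_j$ are nonzero. Indeed, the support of $D(-i\nabla)1_\Omega$ has the same convex hull as $\Omega$, by the theorem of supports [13, Theorem 7.3.2].

In the same way, $\hat\chi'(n)=i^d\sum_wr'_w(n)e^{-in\cdot w}$ for $n$ outside finitely many hyperplanes. Here $w$ runs over a finite subset of $Y$, and the $r'_w$ are rational functions of the same kind.

Let $\mathbb F=\mathbb C(\xi)$. Equip the group ring $\mathbb F[Y]$ with the involution $(r\delta_w)^*=\bar r\delta_{-w}$, where the bar conjugates coefficients. Put
$$\mu=\sum_jr_j\delta_{v_j},\qquad\mu'=\sum_wr'_w\delta_w .$$
Distinct characters of $\mathcal R^*$ are linearly independent over the polynomials. After multiplying by a suitable product of linear forms, we therefore deduce from $|\hat\chi'|=|\hat\chi|$ that
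$$\mu'\mu'^*=\mu\mu^*.\tag{9}$$

*Step 2: factorization.* Extend the $v_j$ to a $\mathbb Q$-basis of a complement of $\mathbb Q\mathcal R$ in $\mathbb R^d$. This shows that all the points involved lie in a subgroup $\Lambda_0\oplus\Theta$ of $Y$, where $\Theta$ is finite, $\Lambda_0$ is free with a finite basis $z_1,z_2,\dots$, and $v_j=Nz_j$ for some integer $N\ge1$.

The ring $\mathbb F[\Lambda_0]$ is a Laurent polynomial ring, so it has unique factorization. Its element $\mu=\sum r_j\delta_{z_j}^N$ is a Fermat polynomial with at least three terms. It defines a smooth projective hypersurface of positive dimension, and is therefore irreducible.

For a character $\kappa$ of $\Theta$, let $\mu'_\kappa\in\mathbb F[\Lambda_0]$ be the image of $\mu'$ under $\delta_\theta\mapsto\kappa(\theta)$. By (9), $\mu'_\kappa$ equals $h\mu$ or $h\mu^*$ with $hh^*=1$. Thus $h$ is a unit, that is, $h=c\,\delta_z$ with $c\in\mathbb F$ and $c\bar c=1$.

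We claim that $c$ is constant. It is homogeneous of degree zero, so write $c=P/Q$ in lowest terms and suppose that $Q_1$ is an irreducible factor of $Q$. Since $P\bar P=Q\bar Q$, the factor $Q_1$ is not a multiple of a real linear form, for it would then divide $P$. Each $cr_j$ is a coefficient of $\mu'_\kappa$ and has only real linear forms in its denominator. So $Q_1$ divides every polynomial $Dr_j$. The entire function $\hat1_\Omega$ then vanishes on a dense subset of the complex cone $\{Q_1=0\}$, and hence at the origin. This contradicts $|\Omega|>0$.

Fourier inversion and Parseval's identity on $\Theta$ now give finitely supported complex measures $\mathsf p,\mathsf q$ on $Y$ with
$$\|\mathsf p\|_{\ell^2}^2+\|\mathsf q\|_{\ell^2}^2=1,\tag{10}$$
such that $\mu'=\mathsf p\mu+(-1)^d\mathsf q\mu^*$. The Fourier coefficients of
$$f=\chi'-\mathsf p*\chi-\mathsf q*\check\chi$$
therefore vanish outside finitely many hyperplanes through the origin.

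*Step 3: $f$ is constant.* The points of $\mathcal R^*$ on each such hyperplane are orthogonal to some nonzero $w_j\in\mathcal R$. So the convolution product $\prod_j(\delta_0-\delta_{t_jw_j})$ annihilates $f$ for all real $t_j$.

The function $f$ is polyhedral, with jumps on finitely many hyperplanes modulo $\mathcal R$. These are parallel to facets, and hence transversal to every $w_j$. For almost all $(t_j)$, no nonempty partial sum of the $t_jw_j$ carries one of these hyperplanes onto itself or onto another, modulo $\mathcal R$. The convolution then leaves the jump across each of them unchanged. So all jumps vanish, and $f$ is constant.

*Step 4: integrality.* Given an orthonormal frame $\nu_1,\dots,\nu_d$, take the jumps of a polyhedral function across the hyperplanes normal to $\nu_1$. Within these hyperplanes take the jumps normal to $\nu_2$, and so on. The result is a finitely supported measure. This linear operation $J$ commutes with translations, kills constants, and commutes with reflection up to the factor $(-1)^d$. It sends integer-valued functions to measures with integer coefficients.

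Let $[a,b]$ be an edge of a facet. Adapt the frame to a chain of faces descending from the facet to that edge. No other facet is parallel to the chosen one, and a simplex of dimension at least two has no parallel facets. So $J\chi=\pm(\delta_a-\delta_b)$, and
$$\pm J\chi'=\big(\mathsf p-(-1)^d\,\mathsf q*\delta_{-a-b}\big)*(\delta_a-\delta_b)$$
has integer coefficients.

Modulo the integers, the first factor is thus finitely supported and invariant under translation by $a-b$, which has infinite order. So that factor has integer coefficients. Subtracting the corresponding factor for a second edge $[a',b']$ shows that $\mathsf q*(\delta_{-a-b}-\delta_{-a'-b'})$ has integer coefficients. By the same reasoning so does $\mathsf q$, and hence so does $\mathsf p$.

By (10), one of $\mathsf p,\mathsf q$ vanishes and the other is a point mass of weight $\pm1$. So $\chi'$ equals $\chi\circ\Phi$ or $1-\chi\circ\Phi$. The second case is excluded by $\langle\chi'\rangle=|\Omega|\ne1/2$. Together with Lemma 4, this proves Theorem 2. ∎

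## 6. Sensing with finitely many coefficients

**Theorem 3.** *Let $\chi$ describe a composite of two materials of unequal density that satisfies the hypotheses of Theorem 1(i) or Theorem 2. For each $\delta>0$ there are an order $N$ and a tolerance $\eta>0$ with the following property. If a composite $\chi'$ of the same materials has all its coefficients of homogenization up to order $N$ within $\eta$ of those of $\chi$, then*
$$\min_\Phi\|\chi'-\chi\circ\Phi\|_{L^1}<\delta .$$

*Proof.* Otherwise there are composites $\chi_j$, at distance at least $\delta$ from every $\chi\circ\Phi$, each of whose coefficients converges to that of $\chi$. The matrices $W_j$ are uniformly bounded and holomorphic, so $W_j\to W$ near the origin. By the proof of Lemma 1, the functions $T_0,T_1,T_2$ converge for small $k$ and $s>0$.

We use the compactness theorem of $H$-convergence [1, Chapter 1]. It provides a subsequence and a periodic stiffness $\mathbf C'$ with this property: if $u_j\rightharpoonup u$ in $H^1_{\rm loc}$ and $\operatorname{div}\mathbf C_j\varepsilon(u_j)$ is precompact in $H^{-1}_{\rm loc}$, then $\mathbf C_j\varepsilon(u_j)\rightharpoonup\mathbf C'\varepsilon(u)$. We may also assume that the densities $\rho^{(j)}$ converge weakly-$*$ to some $\rho'$.

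Apply this to $e^{ik\cdot x}R_jV$ and $e^{ik\cdot x}R_j(\rho^{(j)}V)$, and use Rellich's theorem. The functions $T_0,T_1,T_2$ of $\chi_j$ then converge to those of $(\mathbf C',\rho')$. By analyticity, these agree everywhere with those of $\chi$. The proofs of Theorems 1 and 2 give $\rho'=\rho\circ\Phi$, so $\chi_j\rightharpoonup\chi\circ\Phi$. Indicator functions that converge weakly to an indicator function converge in $L^1$, which is a contradiction. ∎

## 7. An example of non-uniqueness

Consider scalar waves with $\mathbf C=I$. Then $E$ drops out of (2), so that
$$W=\operatorname{diag}(I,W_{22}),\qquad 1/T_0=|k|^2+sW_{22}.$$
Thus $T_0$ determines the whole law. It is real, and complex conjugation shows that it is even in $k$. By Remark 1, the reflection cannot be dropped from Theorem 1.

Now take $\mathcal R=\mathbb Z^2$ and
$$\rho^\pm(x)=g_1(x_1)+g_2(\pm x_2),$$
where $g_1,g_2$ are positive periodic functions, neither of which has a center of symmetry. Separation of variables gives
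$$T_0=\int_0^\infty(e^{-tA_1}1,1)\,(e^{-tA_2}1,1)\,dt,\qquad A_j=-(\partial_j+ik_j)^2+sg_j .$$
Each factor is even in $k_j$, again by conjugation. Reflecting $g_2$ has the same effect as reversing $k_2$. So $\rho^+$ and $\rho^-$ have the same Willis law, although no map $\Phi$ relates them. Hence not every medium is identifiable, even among analytic ones.

## 8. Summary and conclusions

For typical periodic media, the LW-LF expansion of Willis' law determines the density and the full stiffness tensor throughout the cell, up to a translation and a point reflection. No regularity, isotropy or number of phases is assumed of the competing medium. This gives a uniqueness theorem for the deep sub-wavelength sensing proposed in [16].

The analysis has limits. It takes the lattice as known. It does not classify the exceptional media, and it does not decide particular smooth geometries such as arrays of spheres. It also rests on analytic continuation and compactness, so Theorem 3 gives no bound on $N$ or $\eta$.

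## 9. Appendix

**Proof of Lemma 2.** In case (i), the estimate follows from (5) with $s=1$ and the boundedness of $R:H^{-1}\to H^1$. The second claim also follows from (5).

In case (ii), the domain of $(1+\rho^{-1}L_k)^{t/2}$ is $H^t$, with equivalent norms, for $0\le t\le r$. For $t\le2$ this follows from elliptic regularity and interpolation. It extends in steps of two because multiplication by $\rho^{\pm1}$ is bounded on $H^t$ for $0\le t\le r-2<q$. This proves the second claim.

By duality, $\int(1+\lambda)^{-r}d\mathfrak m^{k,V}_{e_n}\le K(1+|n|)^{-2r}$. Since $e_n$ is its own partner, the same bound holds for the primed medium, whatever its regularity. The square root of the left side of (6) is a seminorm in $b$ that is continuous on $L^2$. Applying the triangle inequality to the Fourier series of $b$ gives (6). ∎

**Proof of Lemma 3.** For a finitely supported Hermitian matrix $H$ indexed by $\mathcal R^*$, define the sequence
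$$(\mathcal AH)_l=\sum_{n,m}H_{nm}\,\hat\rho(l-n)\,\overline{\hat\rho(l-m)},$$
and define $\mathcal A'$ likewise. Put $H(a)_{nm}=\hat a(n)\overline{\hat a(m)}$. The first identity in (7) reads $\mathcal AH(a)=\mathcal A'H(a')$.

Fix a finite set $S\subset\mathcal R^*$, and let $\mathcal H_S$ be the real space of Hermitian matrices supported on $S\times S$. By richness, the multiples of the vectors $(\hat\rho(l-n))_{n\in S}$ are dense in $\mathbb C^S$. So $\mathcal A$ is injective on $\mathcal H_S$.

The matrices $H(a)$ with $\hat a$ supported in $S$ span $\mathcal H_S$, and for these $H(a')\in\mathcal H_S$. So $\mathcal A\mathcal H_S\subset\mathcal A'\mathcal H_S$. By dimension, $\mathcal A'$ is also injective on $\mathcal H_S$. As $S$ is arbitrary, $\mathcal T=\mathcal A'^{-1}\mathcal A$ is a well-defined real-linear map with $\mathcal TH(a)=H(a')$.

Taking $a=e_n$ shows that $\mathcal T$ fixes the diagonal matrices. Taking $a=ze_n+e_m$ shows that it acts on each off-diagonal entry separately, by a real-linear isometry of $\mathbb C$. This isometry has the form
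$$e^{i\theta}\mapsto u_{nm}e^{i\epsilon_{nm}\theta},\qquad|u_{nm}|=1,\quad\epsilon_{nm}=\pm1 .$$

Next take $a=e^{i\theta_1}e_n+e^{i\theta_2}e_m+e^{i\theta_3}e_p$ with $n,m,p$ distinct. Then $H(a')_{nm}H(a')_{mp}H(a')_{pn}=1$ for all angles. It follows that the three signs agree and that $u_{nm}u_{mp}=u_{np}$. Hence all the signs agree.

Replacing $\rho'(x)$ and $a'(x)$ by $\rho'(-x)$ and $\overline{a'(-x)}$ conjugates their Fourier coefficients and preserves (7). We may therefore assume that the common sign is $+1$. The identity $\mathcal A=\mathcal A'\mathcal T$ becomes
$$\hat\rho(l-n)\,\overline{\hat\rho(l-m)}=u_{nm}\,\hat\rho'(l-n)\,\overline{\hat\rho'(l-m)}.$$
The left side is nonzero for some $l$. Shifting $l,n,m$ together shows that $u_{nm}$ depends only on $n-m$. Being multiplicative, it equals $e^{i(n-m)\cdot y}$ for some $y$.

Setting $l=m=0$ gives $\rho'=\rho(\cdot+y)$. Finally, $H(a')=H(a(\cdot+y))$, so $a'$ is a unimodular multiple of $a(\cdot+y)$. ∎

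**Proof of Proposition 2.** For a trigonometric polynomial $b$ with $|b|\le1$ and for $\delta>0$, let $O_{b,\delta}$ be the set of $\rho$ such that $\|ce_n\rho-b\|_X<\delta$ for some $c$ and $n$. This set is open in the norm of $X$. Richness amounts to membership in countably many such sets. For (a), (c) and (d), it therefore suffices to prove that each is dense.

*(a)* For $h\in L^2$, we have $e_{-N}h\to0$ in $H^{-1}$ as $|N|\to\infty$. So for any $t>0$, the function $\rho+t(be_N+\bar be_{-N})$ lies in $O_{b,\delta}$ when $|N|$ is large.

*(c)* Given $\chi$ and $0<t<1$, put
$$\theta=(1-t)\chi+\tfrac t2\big(1+\operatorname{Re}(be_N)\big)\in[0,1].$$
As in (a), $\rho_0+(\rho_1-\rho_0)\theta\in O_{b,\delta}$ for large $|N|$. Choose indicator functions $\chi_j$ converging weakly-$*$ to $\theta$. They converge in $H^{-1}$, so the corresponding densities eventually lie in $O_{b,\delta}$. Since $|\chi_j-\chi|=\chi_j(1-\chi)+\chi(1-\chi_j)$, we also have $\|\chi_j-\chi\|_{L^1}\to\|\theta-\chi\|_{L^1}\le t$.

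*(d)* Trigonometric polynomials $\rho_0$ are dense in $\mathcal C^q$. Put $\rho=\rho_0+t(be_N+\bar be_{-N})$ with $t=|N|^{-q-1/2}$. As $|N|\to\infty$, we have $\rho\to\rho_0$ in $\mathcal C^q$ and $t^{-1}e_{-N}\rho\to b$ in $X_{q+1}$.

*(b)* Let $(b_j)$ list, each infinitely often, countably many trigonometric polynomials bounded by one whose multiples are dense in $H^{-1}$. Fix $0\ne n_0\in\mathcal R^*$, and put $\epsilon_j=2^{-j^2}$ and $M_j=\epsilon_j^{-3}$ for $j\ge1$. Choose $N_j$ independently and uniformly from $\{(M_j+1)n_0,\dots,2M_jn_0\}$, and set
$$\vartheta=\sum_j\epsilon_j\big(b_je_{N_j}+\bar b_je_{-N_j}\big).$$
The sum $\sum_{m\in\mathbb Z}(1+|n-mn_0|)^{-2}$ is bounded uniformly in $n$. So for $h$ independent of $N_j$,
$$\mathbb E\,\|\epsilon_j^{-1}e_{-N_j}h\|_{H^{-1}}^2\le K\epsilon_j\,\mathbb E\|h\|_{L^2}^2 .$$
Apply this to $\rho_0$ and to the sum of the first $j-1$ terms of $\vartheta$. The bounds are summable in $j$, and the terms of $\vartheta$ beyond the $j$th are uniformly $o(\epsilon_j)$. Hence almost surely, for all $t$,
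$$\epsilon_j^{-1}e_{-N_j}(\rho_0+t\vartheta)-tb_j-t\bar b_je_{-2N_j}\to0\quad\text{in }H^{-1}.$$
Along the indices with $b_j=b$, the first term therefore tends to $tb$.

*(e)* Almost surely $g\in\mathcal C^q$ for all $q<p-d/2$. Our assumptions allow us to choose $r$ with $\max(p,d,2)<r<p-d/2+2$. Put $N_j=4^jn_0$, and split
$$|N_j|^pe_{-N_j}g=G_j+G_j^{\rm far},$$
where $G_j$ contains the frequencies $|n|\le|N_j|/2$. Direct summation gives
$$\mathbb E\|G_j^{\rm far}\|_{X_r}\le K|N_j|^{\max(p,d)-r}\log(2+|N_j|),$$
so $G_j^{\rm far}\to0$ almost surely. Also $|N_j|^pe_{-N_j}\rho_0\to0$ in $X_r$.

The $G_j$ are independent. Since $r>d$, dominated convergence shows that they converge in law in $X_r$ to complex white noise, whose law has full support. By the second Borel–Cantelli lemma, almost surely they visit each ball of a countable base infinitely often. Thus $\rho_0+tg$ is rich in $X_r$. ∎

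**Proof of Lemma 5.** We use induction on $d$. For $d=0$, the claim is that a square-summable sequence of integers has finite support.

Let $d\ge1$, and let $g$ be the common value of the two sums. For a unit vector $e$, as $h\downarrow0$,
$$\frac1h\sum_\alpha\|f_\alpha(\cdot+he)-f_\alpha\|_{L^2}^2=\frac{2(g(0)-g(he))}h\longrightarrow\sum_\beta\int[p_\beta]^2|\nu\cdot e|\,d\mathcal H^{d-1}.$$
Here the integral is over the jump set, $[\,\cdot\,]$ is the jump, and $\nu$ is the normal.

For integer-valued functions, the $L^1$ norm is at most the square of the $L^2$ norm. So the $f_\alpha$ have bounded variation, and their total variations are summable. We use two standard facts about such functions [2, Chapters 3–4]. The derivative of an integer-valued $BV$ function is $[f]\nu\,\mathcal H^{d-1}$, carried by its rectifiable jump set. Its restriction to almost every line parallel to $e$ is a step function with the corresponding jumps. Fatou's lemma then gives
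$$\sum_\alpha\int[f_\alpha]^2|\nu\cdot e|\,d\mathcal H^{d-1}\le\sum_\beta\int[p_\beta]^2|\nu\cdot e|\,d\mathcal H^{d-1}.\tag{11}$$

Fix one of the finitely many normals $\nu$ of the $p_\beta$. Call the image in $Z$ of a hyperplane normal to $\nu$ a *leaf*. Each leaf $\ell$ is a copy of $\nu^\perp/(\nu^\perp\cap\Lambda)$. Let $f_{\alpha,\ell}$ and $p_{\beta,\ell}$ be the jumps across it. By (11), the $f_{\alpha,\ell}$ are integer-valued functions with summable squared $L^2$ norms, and only countably many are nonzero. The $p_{\beta,\ell}$ are polyhedral, and only finitely many are nonzero.

With $m_\alpha=\partial_\nu f_\alpha$, we have $-\partial_\nu^2g=\sum m_\alpha*\check m_\alpha$ as finite measures. For a Borel subset $B$ of the leaf through the origin,
$$(m_\alpha*\check m_\alpha)(B)=\int m_\alpha(x+B)\,dm_\alpha(x).$$
Only the leaves charged by $m_\alpha$ contribute to this integral. The same computation applies to the $p_\beta$. Restricting $-\partial_\nu^2g$ to the leaf through the origin therefore gives
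$$\sum_{\alpha,\ell}f_{\alpha,\ell}*\check f_{\alpha,\ell}=\sum_{\beta,\ell}p_{\beta,\ell}*\check p_{\beta,\ell}.\tag{12}$$
Both sides are continuous, so (12) holds everywhere. By induction, only finitely many $f_{\alpha,\ell}$ are nonzero, and these are polyhedral.

Now evaluate (12) at the origin, multiply by $|\nu\cdot e|$, and sum over the normal directions. This shows that the jumps across these leaves already give equality in (11). As $e$ is arbitrary, there are no other jumps.

Thus all but finitely many $f_\alpha$ are integer constants, and only finitely many of those are nonzero because $g(0)<\infty$. Each remaining $f_\alpha$ is locally constant off finitely many compact $(d-1)$-simplices. Being in $L^2$, it has compact support. Cut a fundamental box containing that support by the hyperplanes of the finitely many lifted simplices that meet it. This gives finitely many convex polytopes on each of which $f_\alpha$ is constant. So $f_\alpha$ is polyhedral. ∎
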